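# Blow-up and localization for all square-summable solutions of a nonisospectral semi-discrete nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cauchy problem for a nonisospectral semi-discrete nonlinear Schrödinger equation with arbitrary square-summable data. A solution blows up exactly when an eigenvalue of its initial datum lies on an explicit circle. The singularity is always a pole at the single site $n=0$, and its order is the multiplicity of the eigenvalue. We classify all blow-up solutions and all possible sets of blow-up times, and show that the minimal-mass blow-up solutions are one-solitons. For summable data we find the sharp threshold for global existence and determine which solutions are localized in space and time.

## 1 Introduction

Rogue waves, which are localized in both space and time, are most often modelled by rational solutions of the nonlinear Schrödinger equation (NLS) [1]. A time-dependent spectral parameter gives another mechanism, in which a single soliton rises and fades [2]. Silem, Wu and Zhang [3] studied this mechanism for the semi-discrete nonisospectral NLS (sdnNLS)

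$$
\begin{aligned}
i\dot Q_n&=(1+|Q_n|^2)\big[(n+1)Q_{n+1}+(n-1)Q_{n-1}\big]-2nQ_n+S_nQ_n,\\
S_{n+1}-S_n&=2\operatorname{Re}(Q_{n+1}\bar Q_n),\qquad n\in\mathbb Z,\quad S_n\in\mathbb R .
\end{aligned}\tag{1}
$$

They constructed double Casoratian solutions. They showed that the one-soliton blows up for two values of a parameter, and illustrated the same effect for two-soliton and double-pole solutions. These are finite-parameter families. To our knowledge, neither a well-posedness theorem nor a blow-up criterion has been given for general data.

Here we treat every datum in $\ell^2(\mathbb Z)$, with no assumption on its spectrum. Let $a(z)$, $|z|<1$, be the reciprocal transmission coefficient of $Q(0)$. The basic identity is

$$
\prod_{n\in\mathbb Z}\big(1+|Q_n(t)|^2\big)=\Big|a\Big(\frac{t}{t+i}\Big)\Big|^{-2}.
$$

It comes from an explicit formula for the solution (Theorem 1). From that formula we obtain:

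- a parametrization of all blow-up solutions by their singular and regular parts (Theorem 2);
- all possible blow-up times and orders, and the solutions of minimal mass (Theorem 3);
- the sharp condition $\sum_n\arctan|Q_n(0)|\le\pi/2$ for global existence, and the long-time behaviour of summable data (Theorem 4).

Several ingredients are known. Scattering methods with a moving spectral parameter for lattices of Ablowitz–Ladik (AL) type [4] appear in [5, 6]. Transport of spectral data along characteristics was used for nonisospectral Jacobi lattices in [7]; see also [8]. Schur's algorithm was applied to the isospectral defocusing AL equation in [9]. Our Lemma 1 is a version of Tsai's half-line theorem for the $SU(2)$ nonlinear Fourier series [10, 11], and we include a proof. Theorems 2 and 3 are modelled on the results of Bourgain and Wang [12] and Merle [13] for the mass-critical NLS. The constant $\pi/2$ is the lattice analogue of the eigenvalue threshold of Klaus and Shaw [14]. Blow-up for the isospectral defocusing AL equation, a different problem, is studied in [15].

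Section 2 sets up the spectral data and a Riccati form of (1). Section 3 solves the Cauchy problem, Section 4 treats blow-up and localization, and Section 5 concludes. The computation behind the Riccati form is in the appendix.

## 2 Integrability and spectral data

Let $\mathbb D$ be the open unit disc. On $\mathbb C^2$ we use the Euclidean norm, the bilinear product $X\cdot Y=X_1Y_1+X_2Y_2$, and $e_2=(0,1)^\top$. Put

$$
\rho_n=(1+|Q_n|^2)^{1/2},\qquad \mathcal M=\sum_n\log(1+|Q_n|^2).
$$

We call $\mathcal M$ the mass. It is not conserved.

A *solution* on an interval $I$ consists of $Q_n\in C^1(I)$ and real $S_n\in C(I)$ satisfying (1), with $\sup_n|Q_n(t)|$ locally bounded in $t$. Adding a real function of $t$ to all $S_n$ only multiplies $Q$ by a phase $e^{i\psi(t)}$. A solution is *normalized* if $Q(t)\in\ell^2$ and

$$
S_n=2\sum_{k\le n}\operatorname{Re}(Q_k\bar Q_{k-1}).\tag{2}
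$$

A sequence $(Q_n)_{n\ge0}$ determines formal power series $f_n(z)$ through

$$
f_n=\frac{Q_n+zf_{n+1}}{1-\bar Q_nzf_{n+1}},
\qquad\text{that is,}\qquad
Q_n=f_n(0),\quad zf_{n+1}=\frac{f_n-Q_n}{1+\bar Q_nf_n}.\tag{3}
$$

We call $f=f_0$ the *Schur series* of the sequence, and the $Q_n$ the *Schur parameters* of $f$. By induction, the coefficient of $z^k$ in $f$ is

$$
\rho_0^2\cdots\rho_{k-1}^2\,Q_k+\big(\text{a polynomial in }Q_j,\bar Q_j,\ j<k\big).\tag{4}
$$

So the correspondence is bijective, and each $Q_k$ is a real-analytic function of finitely many coefficients of $f$. It commutes with multiplication by unimodular constants.

Suppose $|Q_n|\le K$ for all $n$, where $K\ge1$. For $|z|\le1/(8K^2)$, the first map in (3) sends the disc $|f_{n+1}|\le4K$ into itself. Applying this to truncated sequences, whose Schur coefficients stabilize, we get

$$
f\text{ converges and }|f|\le4K\quad\text{for }|z|<1/(8K^2).\tag{5}
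$$

Next put

$$
R_n=\frac1{\rho_n}\begin{pmatrix}1&Q_n\\-\bar Q_n&1\end{pmatrix}\in SU(2),\qquad Z=\begin{pmatrix}z&0\\0&1\end{pmatrix}.
$$

Up to a gauge transformation, $X^{(n)}=R_nZX^{(n+1)}$ is the AL spectral problem of [3], with $z=\lambda^{-2}$.

Call a holomorphic map $X:\mathbb D\to\mathbb C^2\setminus\{0\}$ *maximal* if $|X|\le1$ and every holomorphic scalar function $\chi$ with $|\chi X|\le1$ satisfies $|\chi|\le1$. Maximality is preserved by constant unitary matrices and by composition with automorphisms of $\mathbb D$. Two maximal vectors with the same ratio of components differ by a unimodular constant: their quotient $\chi$ satisfies both $|\chi|\le1$ and $|1/\chi|\le1$.

**Lemma 1.** *For $(Q_n)_{n\ge0}\in\ell^2$, the Jost vector*

$$
X=\lim_{N\to\infty}R_0ZR_1Z\cdots ZR_Ne_2
$$

*exists locally uniformly in $\mathbb D$ and depends continuously on the sequence. It is maximal, $X_1/X_2$ is the Schur series of the sequence, and*

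$$
X_2(0)=\prod_{n\ge0}\rho_n^{-1},\qquad \frac{X_2'(0)}{X_2(0)}=-\sum_{n\ge0}\bar Q_nQ_{n+1}.\tag{6}
$$

*Conversely, let $Y$ be maximal with $Y_2(0)\ne0$. Then the Schur parameters of $Y_1/Y_2$ are in $\ell^2$, and $Y$ is a unimodular constant times their Jost vector.*

*Proof.* Let $X^{n,N}=R_nZ\cdots ZR_Ne_2$. Every factor is unitary on $|z|=1$, and $Ze_2=e_2$. Hence, in the Hardy space $H^2$, for $N'>N$,

$$
\|X^{n,N'}-X^{n,N}\|^2=\|X^{N+1,N'}-e_2\|^2=2-2\prod_{k=N+1}^{N'}\rho_k^{-1}.
$$

So the limits $X^{(n)}=\lim_NX^{n,N}$ exist, uniformly on compact subsets of $\ell^2$, and this gives the continuity. The limits satisfy

$$
|X^{(n)}|\le1,\qquad X^{(n)}=R_nZX^{(n+1)},\qquad X^{(n)}_2(0)=\prod_{k\ge n}\rho_k^{-1},
$$

and $X^{(n)}\to e_2$ locally uniformly. Since $R_nZ$ is invertible for $z\ne0$, the vector $X=X^{(0)}$ has no zeros. The ratios $X_1^{(n)}/X_2^{(n)}$ obey (3), and

$$
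X_2^{(n)}/X_2^{(n+1)}=\rho_n^{-1}(1-\bar Q_nzf_{n+1}).
$$

This gives (6).

Now observe that if $|Y|\le1$ and $\tilde Y=Z^{-1}R_n^{-1}Y$ is holomorphic, then $|\tilde Y|\le1/|z|$. Hence $|\tilde Y|\le1$ by the maximum principle. Thus $|\chi X|\le1$ implies $|\chi X^{(n)}|\le1$ for all $n$, and so $|\chi|\le1$. This proves maximality.

For the converse, let $Q_n$ be the Schur parameters of $Y_1/Y_2$. Put $Y^{(0)}=Y$ and $Y^{(n+1)}=Z^{-1}R_n^{-1}Y^{(n)}$. By (3) these vectors are holomorphic, hence bounded by $1$, and $Y_2^{(n+1)}(0)=\rho_nY_2^{(n)}(0)$. Therefore $\prod\rho_n\le1/|Y_2(0)|$, so $Q\in\ell^2$. Its Jost vector and $Y$ are maximal and have the same ratio of components. ∎

For $Q\in\ell^2(\mathbb Z)$, let $F$ and $G$ be the Jost vectors of

$$
(Q_0,Q_1,Q_2,\dots)\qquad\text{and}\qquad(0,-\bar Q_{-1},-\bar Q_{-2},\dots).\tag{7}
$$

We call $(F,G)$ the *Jost pair* of $Q$, and we put

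$$
a=G\cdot F=\lim_{N\to\infty}e_2^\top R_{-N}Z\cdots ZR_Ne_2 .
$$

This is the reciprocal transmission coefficient, and its zeros in $\mathbb D$ are the eigenvalues. It satisfies $|a|\le1$ and $a(0)=\prod_n\rho_n^{-1}>0$.

To describe the time evolution, put

$$
\mathcal D=i\partial_t-(z-1)^2\partial_z,\qquad V[f]=V_{12}+2V_{11}f-V_{21}f^2
$$

for a traceless $2\times2$ matrix $V$. If $\mathcal DX=VX$, then $f=X_1/X_2$ satisfies $\mathcal Df=V[f]$.

**Lemma 2.** *Let $Q_n\in C^1(I)$ and real $S_n\in C(I)$ satisfy the second relation in (1). Let $f,g$ be the Schur series of the two sequences (7). Then the first relation in (1) holds for all $n$ if and only if, coefficient by coefficient,*

$$
\mathcal Df=W[f],\qquad \mathcal Dg=(-\bar W)[g],\qquad
W=\begin{pmatrix}S_{-1}/2&-Q_{-1}\\-\bar Q_{-1}&-S_{-1}/2\end{pmatrix}.\tag{8}
$$

The proof is in the appendix. The important point is that $W$ is Hermitian and does not depend on $z$.

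## 3 Solution of the Cauchy problem

Define $\phi_t$ and $w(t)$ by

$$
\frac1{1-\phi_t(z)}=\frac1{1-z}-it,\qquad w(t)=\phi_t(0)=\frac t{t+i}.
$$

The $\phi_t$ form a group of automorphisms of $\mathbb D$, and $\mathcal D\phi_t=0$. The point $w(t)$ runs over the circle $|z-\frac12|=\frac12$ with $z=1$ removed.

Call $(F,G)$ *admissible* if $F$ and $G$ are maximal, $G(0)$ is a positive multiple of $e_2$, and $a=G\cdot F\not\equiv0$. Every Jost pair is admissible. With $w=w(t)$, let

$$
U(t)=\frac1{|G(w)|}\begin{pmatrix}G_2(w)&-G_1(w)\\ \overline{G_1(w)}&\overline{G_2(w)}\end{pmatrix}.
$$

This is the unique element of $SU(2)$ that maps $G(w)$ to a positive multiple of $e_2$. Set

$$
F^t=\overline{U(t)}\,(F\circ\phi_t),\qquad G^t=U(t)\,(G\circ\phi_t).\tag{9}
$$

This pair is admissible, and $G^t\cdot F^t=a\circ\phi_t$. By the uniqueness of $U$, (9) defines a one-parameter group on admissible pairs. We have $G^t(0)=|G(w)|e_2$ and $F^t(0)=(b(t),\alpha(t))^\top$, where

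$$
b=\frac{(\bar G_2F_1-\bar G_1F_2)(w)}{|G(w)|},\qquad \alpha=\frac{a(w)}{|G(w)|},\qquad |b|^2+|\alpha|^2=|F(w)|^2>0.\tag{10}
$$

The set

$$
\mathcal T=\{t\in\mathbb R:\ a(w(t))=0\}
$$

has no finite accumulation point. For $t\notin\mathcal T$, **define** $Q(t)$ by requiring that the sequences (7) be the Schur parameters of $f=F^t_1/F^t_2$ and $g=G^t_1/G^t_2$.

**Theorem 1.** *(i) For every admissible pair, $Q(t)$ is a normalized solution of (1) on $\mathbb R\setminus\mathcal T$, continuous in $\ell^2$. With $w=w(t)$,*

$$
Q_0(t)=\frac{(\bar G_2F_1-\bar G_1F_2)(w)}{a(w)},\qquad e^{\mathcal M(t)}=|a(w)|^{-2},\tag{11}
$$

$$
\prod_{n>0}(1+|Q_n(t)|^2)=|F(w)|^{-2},\qquad \prod_{n<0}(1+|Q_n(t)|^2)=|G(w)|^{-2}.\tag{12}
$$

*(ii) Let $(F,G)$ be the Jost pair of a datum $Q(0)\in\ell^2$. Every solution with this datum on an interval $I\ni0$ equals $e^{i\psi(t)}Q(t)$, and $I\cap\mathcal T=\emptyset$. Every normalized one equals $Q(t)$. In particular, the solution is global if and only if $a$ has no zero in $\mathbb D$ on the circle $|z-\frac12|=\frac12$.*

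*(iii) For fixed $t$, the map $Q(0)\mapsto Q(t)$ is continuous in $\ell^2$ on the open set where $a(w(t))\ne0$.*

*Proof.* By Lemma 1, $Q(t)\in\ell^2$, and its Jost pair is $(F^t,G^t)$ up to a unimodular factor in $F^t$. Hence

$$
Q_0=b/\alpha,\qquad \prod_{n\ge0}\rho_n^{-1}=|\alpha|,\qquad \prod_{n<0}\rho_n^{-1}=|G(w)|.
$$

Together with (10), this gives (11) and (12).

Each $Q_n(t)$ is real analytic in $t$. Each $Q_n(t)$, and also $\mathcal M(t)$, is continuous in $t$ and in the datum. Coordinatewise convergence together with convergence of the mass makes the tails uniformly small, and so implies convergence in $\ell^2$. This proves both continuity statements.

*Existence.* The matrix $W=i\dot{\bar U}\bar U^{-1}$ is traceless and Hermitian. Write

$$
W=\begin{pmatrix}s/2&-p\\-\bar p&-s/2\end{pmatrix},\qquad s\in\mathbb R.
$$

Since $\mathcal D\phi_t=0$, we have $\mathcal DF^t=WF^t$ and $\mathcal DG^t=-\bar WG^t$. Evaluate the second equation at $z=0$, with $\gamma=|G(w)|$:

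$$
-\partial_zG_1^t(0)=\bar p\gamma,\qquad i\dot\gamma-\partial_zG_2^t(0)=s\gamma/2 .
$$

Because $g'(0)=-\bar Q_{-1}$, the first relation gives $p=Q_{-1}$. The real part of the second, with (6), gives

$$
s=2\sum_{k\le-1}\operatorname{Re}(Q_k\bar Q_{k-1}),
$$

which is the normalized $S_{-1}$. So (8) holds, and Lemma 2 yields (1).

*Uniqueness.* Let $(\tilde Q,\tilde S)$ be a solution with $\tilde Q(0)=Q(0)$. By (5), for small $t$ its Schur series $\tilde f,\tilde g$ converge and are uniformly bounded on a fixed disc. By Lemma 2 they satisfy (8) with a continuous matrix $\tilde W(t)$. Equation (8) then shows that the series of time derivatives also converge locally uniformly. So $\tilde f,\tilde g$ are classical solutions of (8) near $(z,t)=(0,0)$.

Let $\Omega(t)\in SU(2)$ solve $i\dot\Omega=\tilde W\Omega$, $\Omega(0)=I$. Along the curves $t\mapsto\phi_{-t}(\zeta)$, the equations (8) are ordinary Riccati equations. Hence, for small $z$ and $t$, the functions $\tilde f$ and $\tilde g$ are the ratios of the components of $\Omega F(\phi_t(z))$ and $\bar\Omega G(\phi_t(z))$.

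Since $\tilde g(0,t)=0$, the vector $\bar\Omega G(w)$ is parallel to $e_2$. Therefore

$$
\bar\Omega=\operatorname{diag}(e^{-i\psi/2},e^{i\psi/2})\,U,\qquad \psi\in C^1,\quad\psi(0)=0.
$$

Thus $\tilde f=e^{i\psi}f$ and $\tilde g=e^{-i\psi}g$. This says that $\tilde Q=e^{i\psi}Q$ near $t=0$.

By the group law, the same argument applies at any time outside $\mathcal T$ at which $\tilde Q$ is a unimodular multiple of $Q$. Such times form an open and closed subset of $I\setminus\mathcal T$, so they fill the component containing $0$. By (10), $|Q_0|\to\infty$ at every point of $\mathcal T$, so this component is all of $I$. Finally, unless $Q\equiv0$, substitution in (1) gives $\tilde S_n=S_n-\dot\psi$. So $\psi=0$ if $\tilde Q$ is normalized. ∎

From now on $Q(t)$ denotes the solution on all of $\mathbb R\setminus\mathcal T$. Theorem 3(iv) shows that this continuation past blow-up is the limit of global solutions.

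## 4 Blow-up and rogue waves

We first describe all singularities.

**Theorem 2.** *Let $\tau\in\mathcal T$, and let $m$ be the multiplicity of the zero $w(\tau)$ of $a$.*

*(i) The functions $(t-\tau)^mQ_0(t)$ and $Q_n(t)$, $n\neq0$, are real analytic at $\tau$. As $t\to\tau$,*

$$
(t-\tau)^mQ_0(t)\to\kappa\ne0,\qquad (Q_n(t))_{n\ne0}\to(q_n)_{n\ne0}\quad\text{in }\ell^2.\tag{13}
$$

*(ii) The limits satisfy*

$$
\bar\kappa q_n+\kappa\bar q_{-n}=0\quad(0<n<m),\qquad
(\bar\kappa q_m+\kappa\bar q_{-m})\prod_{0<n<m}(1+|q_n|^2)=-i^m.\tag{14}
$$

*(iii) Conversely, let $\tau\in\mathbb R$, $m\ge1$, $\kappa\ne0$ and $q\in\ell^2(\mathbb Z\setminus\{0\})$ satisfy (14). Then exactly one normalized solution in a left neighbourhood of $\tau$ satisfies (13).*

*Proof.* By the group law we may take $\tau=0$. Then $F_2(0)=0$ and $b(0)=F_1(0)\ne0$. Write $a(z)=a_mz^m+\cdots$. Since $w(t)=-it+O(t^2)$, the real-analytic function $\alpha$ equals $(-i)^ma_mt^m/G_2(0)+\cdots$. Hence $t^mQ_0=t^mb/\alpha$ is analytic at $0$, with value

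$$
\kappa=\frac{F_1(0)G_2(0)}{(-i)^ma_m}.\tag{15}
$$

The vector $G^t$ is a Jost vector for every real $t$. So for $n<0$, the functions $Q_n$ are analytic at $t=0$ and the second formula in (12) remains valid there.

For $n>0$, (3) shows that the Schur series of $(0,Q_1,Q_2,\dots)$ is $Y^t_1/Y^t_2$, where

$$
Y^t=\frac1{|F(w)|}\begin{pmatrix}(\bar\alpha/\alpha)\,(\alpha F_1^t-bF_2^t)\\ \bar bF_1^t+\bar\alpha F_2^t\end{pmatrix}.
$$

The unimodular factor $\bar\alpha/\alpha$ extends analytically to $t=0$. Thus, at $t=0$ too, $Y^t$ is a unitary image of $F^t$, it is analytic in $t$, and $Y^t(0)=|F(w)|e_2$. By Lemma 1, the $Q_n$ with $n>0$ are analytic at $t=0$ and the first formula in (12) remains valid. Coordinatewise convergence and (12) give the $\ell^2$ convergence. This proves (i).

At $t=0$, the Schur series $h$ of $(0,q_1,q_2,\dots)$ is therefore

$$
h=-\frac\kappa{\bar\kappa}\,\frac{F_2}{F_1}.\tag{16}
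$$

Also $g=G_1/G_2$ is the Schur series of $(0,-\bar q_{-1},-\bar q_{-2},\dots)$. By (15) and (16),

$$
\kappa g-\bar\kappa h=\frac{\kappa\,a}{G_2F_1}=(iz)^m+O(z^{m+1}).\tag{17}
$$

Compare the Schur parameters of $(\kappa/\bar\kappa)g$ and $h$ by means of (4). This shows that the expansion in (17) is equivalent to (14), which proves (ii).

For (iii), let $G$ and $Y$ be the Jost vectors of $(0,-\bar q_{-1},\dots)$ and $(0,q_1,\dots)$. Put

$$
F=\big(Y_2,\,-(\bar\kappa/\kappa)Y_1\big)^\top .
$$

Then $F$ is maximal, and $a=G_2F_1(\kappa g-\bar\kappa h)/\kappa$. By (14), $a$ has a zero of order $m$ at $0$, with $a_m=i^mG_2(0)F_1(0)/\kappa$. So the pair is admissible. By (15) and (16), its solution has the prescribed $\kappa$ and $q$.

For uniqueness, Theorem 1 and the group law show that any normalized solution satisfying (13) comes from an admissible pair with $0\in\mathcal T$. Then $q$ determines $G$. Relation (16) determines the maximal vector $F$ up to a unimodular constant, which does not affect the solution. ∎

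For example, if $|q_1|\ne|q_{-1}|$, then (14) forces

$$
m=1,\qquad \kappa=\frac{i(q_1+q_{-1})}{|q_1|^2-|q_{-1}|^2}.
$$

So every such $q$ is the regular part of exactly one solution blowing up at a given time. A pole of order $m\geq2$ requires the two halves of $q$ to be mirror images, in the sense of (14), at the first $m-1$ sites.

We turn to the times at which blow-up can occur.

**Theorem 3.** *Let $Q(0)\in\ell^2$, and let $\tau_j$ be the points of $\mathcal T$, with orders $m_j$.*

*(i) For every $t\notin\mathcal T$,*

$$
\mathcal M(t)\ge\sum_jm_j\log\Big(1+\frac1{(t-\tau_j)^2}\Big).\tag{18}
$$

*In particular, $\sum_jm_j\tau_j^{-2}<\infty$, and the solution exists for $|t|<(e^{\mathcal M(0)}-1)^{-1/2}$.*

*(ii) Conversely, take any finite or countable family of distinct nonzero reals $\tau_j$ and positive integers $m_j$ with $\sum_jm_j\tau_j^{-2}<\infty$. Some $\ell^2$ datum has exactly these blow-up times and orders, and gives equality in (18) for all $t$.*

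*(iii) Let $\tau\in\mathcal T$ and $\mu(t)=\frac12\log\big(1+(t-\tau)^{-2}\big)$, so that $\mathcal M(t)\ge2\mu(t)$. Equality holds at some time if and only if, for a real constant $c$,*

$$
|Q_n(t)|=\sinh\mu(t)\,\operatorname{sech}\big(\mu(t)n+c\big)\qquad\text{for all }n\text{ and all }t\ne\tau.\tag{19}
$$

*(iv) The datum $e^{in\theta}Q_n(0)$ gives a global solution for all but countably many $\theta$. As $\theta\to0$ along such values, these solutions converge in $\ell^2$ to $Q(t)$ for each $t\notin\mathcal T$.*

Formula (19) is the blow-up one-soliton of [3].

*Proof.* (i) The function $a\circ\phi_t$ is bounded by $1$ and has zeros of order $m_j$ at $w(\tau_j-t)$. Dividing by finitely many Blaschke factors and passing to the limit gives

$$
|a(w(t))|\le\prod_j|w(\tau_j-t)|^{m_j}.
$$

Since $|w(t)|^{-2}=1+t^{-2}$, (11) gives (18). Taking $t=0$ gives the remaining claims.

(ii) We have $1-|w(\tau_j)|^2=(1+\tau_j^2)^{-1}$. So there is a Blaschke product $B$ with zeros $w(\tau_j)$ of orders $m_j$. Take

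$$
F=\tfrac1{\sqrt2}(1,B)^\top,\qquad G=\tfrac1{\sqrt2}(B,1)^\top.\tag{20}
$$

These vectors are bounded away from zero and have boundary values of norm $1$ almost everywhere, so they are maximal. Replace them by $\bar U_0F$ and $U_0G$, where $U_0\in SU(2)$ maps $G(0)$ to a positive multiple of $e_2$. We obtain an admissible pair with $a=B$ and $a(0)\neq0$. Moreover $|B(w(t))|=\prod_j|w(t-\tau_j)|^{m_j}$, which is equality in (18).

(iii) By the group law take $\tau=0$, so that $a(0)=0$. Equality means $|a(w(t))|=|w(t)|$ for some $t\ne0$. By Schwarz's lemma, after multiplying $F$ by a unimodular constant, $a=z$.

Almost everywhere on the unit circle, $1=|G\cdot F|\le|G||F|\le1$. Hence $|F|=1$ and $G=z\bar F$ there. Both vectors have only nonnegative Fourier modes, so

$$
F=A+zA',\qquad G=z\bar A+\bar A',
$$

with constant orthogonal vectors satisfying $|A|^2+|A'|^2=1$. Since $G(0)$ is a positive multiple of $e_2$ and $F(0)\ne0$, we get

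$$
F=(x,\,yz)^\top,\qquad G=(\bar xz,\,y)^\top,\qquad |x|^2=\frac{e^c}{2\cosh c},\qquad y^2=\frac{e^{-c}}{2\cosh c},
$$

with $y>0$ and $c$ real.

Write $\phi_t(z)=(w+\eta z)/(1+\bar w\eta z)$, where $|\eta|=1$ and $|w|=e^{-\mu}$. Put $C_n=\cosh(\mu n+c)$. Then (9) gives

$$
f=\frac{xy(1-|w|^2)}{w+d\eta z},\qquad \frac gz=\frac{\bar xy\eta(1-|w|^2)}{d+\bar w\eta z},\qquad d=|x|^2|w|^2+y^2=e^{-\mu}\frac{C_{-1}}{C_0}.
$$

The Schur step (3) maps $Q/(1-\xi z)$ to $Q\xi'/(1-\xi'z)$, where $\xi'=\xi/(1+|Q|^2)$. We also have $C_{n-1}C_{n+1}=C_n^2+\sinh^2\mu$. So the step carries the relations

$$
|Q_n|=\sinh\mu/C_n,\qquad |\xi_n|=C_{n-1}/C_n
$$

from $n$ to $n+1$. They hold for $f$ at $n=0$. They hold for $g/z$ at $n=1$, with $c$ replaced by $-c$. This proves (19). Conversely, (19) gives $e^{\mathcal M}=\prod_nC_{n-1}C_{n+1}/C_n^2=e^{2\mu}$.

(iv) By (3) and Lemma 1, the modulation replaces $F(z)$, $G(z)$, $a(z)$ by $F(e^{i\theta}z)$, $G(e^{i\theta}z)$, $a(e^{i\theta}z)$. The function $a$ has countably many zeros, none of them at $0$. Each is rotated onto $|z-\frac12|=\frac12$ by at most two angles modulo $2\pi$. Now apply Theorem 1(ii) and (iii). ∎

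Thus every blow-up is unstable. On the other hand, (ii) gives blow-up with arbitrarily small mass, so no smallness condition in $\ell^2$ ensures global existence. A sharp condition does exist for summable data.

**Theorem 4.** *Let $Q(0)\in\ell^1$ and $\Theta=\sum_n\arctan|Q_n(0)|$.*

*(i) If $\Theta\le\pi/2$, the solution is global. If $\Theta<\pi/2$, then $e^{\mathcal M(t)}\le\sec^2\Theta$, and hence $|Q_n(t)|\le\tan\Theta$, for all $n$ and $t$.*

*(ii) For every $\tau\ne0$ and $\varepsilon>0$, some datum supported on two sites has $\Theta<\pi/2+\varepsilon$ and blows up at $\tau$. Some datum with $\Theta=\pi/2$ has $Q_0(t)=1-2it$.*

*(iii) For any value of $\Theta$, the function $a$ is continuous on $\overline{\mathbb D}$. As $t\to\pm\infty$ outside $\mathcal T$,*

$$
\sum_{n\ne0}|Q_n(t)|^2\to0,\qquad |Q_0(t)|^2\to|a(1)|^{-2}-1\in[0,\infty].\tag{21}
$$

*In particular, $\sup_n|Q_n(t)|\to0$ if and only if $|a(1)|=1$.*

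*Proof.* (i) First let the datum have finite support and $\Theta<\pi/2$. Then $F$ and $G$ are polynomial vectors with no zeros in $\overline{\mathbb D}$. The angle

$$
\angle(X,Y)=\arccos\frac{|X\cdot\bar Y|}{|X||Y|}
$$

is a unitarily invariant metric on complex lines. For $|z|\le1$ and $ZX\neq0$,

$$
\angle(ZX,e_2)\le\angle(X,e_2),\qquad \angle(R_nX,e_2)\le\angle(X,e_2)+\arctan|Q_n(0)|.
$$

Therefore $\angle(F,\bar G)\le\angle(F,e_2)+\angle(G,e_2)\le\Theta$, and so $|a|\ge|F||G|\cos\Theta>0$ on $\overline{\mathbb D}$. On the unit circle $|F|=|G|=1$, so the minimum principle gives $|a|\ge\cos\Theta$ on $\mathbb D$. By Lemma 1, this bound extends to data of infinite support. Now use (11).

If $\Theta=\pi/2$, apply this bound to the data $(1-1/k)Q(0)$ and let $k\to\infty$. Since $a(0)\ne0$, Hurwitz's theorem shows that $a$ has no zeros in $\mathbb D$.

(ii) Let the only nonzero initial values be $Q_0(0)=x>0$ and $Q_1(0)=y$. Then $G=e_2$, and $F$ is a constant multiple of $(x+yz,\,1-xyz)^\top$. Hence

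$$
Q_0(t)=\frac{x+yw(t)}{1-xyw(t)}.
$$

With $y=(1+i/\tau)/x$, the solution blows up at $\tau$, and $\Theta\to\pi/2$ as $x\to\infty$. With $x=y=1$ we get $\Theta=\pi/2$ and $Q_0(t)=1-2it$.

(iii) Since $\|R_n-I\|\le|Q_n(0)|$, the products defining $F$ and $G$ converge uniformly on $\overline{\mathbb D}$. So $F$ and $G$ are continuous there, and $|F(1)|=|G(1)|=1$. As $w(t)\to1$, formulas (11) and (12) give (21). ∎

For real data the $R_n$ are commuting rotations, so

$$
a(1)=\cos\sum_n\arctan Q_n(0).
$$

Hence every nonnegative datum with $\Theta<\pi/2$ reaches the bound $\tan\Theta$ in the limit $t\to\pm\infty$. A real summable datum produces a wave that vanishes as $t\to\pm\infty$ exactly when $\sum_n\arctan Q_n(0)\in\pi\mathbb Z$.

Part (iii) does not extend to $\ell^2$. In (20), take the singular inner function $B=\exp\big(-\frac{1+z}{1-z}\big)$. Then $|B(w(t))|=e^{-1}$ for all $t$, and by (12) the mass outside $n=0$ is a positive constant.

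## 5 Conclusion

The sdnNLS acts on the Jost pair by a Möbius map of the spectral disc, followed by a rotation of $\mathbb C^2$. This determines the lifespan, the singularities and the continuation of every $\ell^2$ solution. The blow-up solitons of [3] are the minimal-mass members of the infinite-dimensional family in Theorem 2. Space-time localization holds for a summable datum exactly when $|a(1)|=1$. All other summable data leave a permanent or growing peak at $n=0$. We have not treated data on a nonzero background, for which the Schur series need not extend to the whole disc.

## Appendix: Proof of Lemma 2

Let $r_n$ be the left side minus the right side of the first relation in (1). For $n\ge0$ put

$$
u_n=(n-1)Q_{n-1},\qquad v_n=(n+1)Q_{n+1},\qquad \sigma_n=S_n+2\operatorname{Re}(u_n\bar Q_n).
$$

The relation for $S_n$ gives $\sigma_0=S_{-1}$ and $\sigma_{n+1}=S_n+2\operatorname{Re}(v_n\bar Q_n)$. With $\omega=(z-1)^2/z$, define

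$$
V_n=\begin{pmatrix}\frac12(n\omega+\sigma_n)&u_n-nQ_n/z\\ \bar u_n-n\bar Q_nz&-\frac12(n\omega+\sigma_n)\end{pmatrix},\qquad
\tilde V_n=\begin{pmatrix}\frac12(n\omega+\sigma_{n+1})&nQ_nz-v_n\\ n\bar Q_n/z-\bar v_n&-\frac12(n\omega+\sigma_{n+1})\end{pmatrix}.
$$

Put $E_n=\mathcal Df_n-V_n[f_n]$, and note that $V_0=W$.

Since $f_n=Q_n+\rho_n^2Q_{n+1}z+O(z^2)$, the series $E_n$ has no pole at $z=0$, and

$$
E_n(0)=i\dot Q_n-\rho_n^2v_n+2nQ_n-u_n-\sigma_nQ_n+\bar u_nQ_n^2=r_n.\tag{A.1}
$$

For $h=zf_{n+1}$ we have $\mathcal Dh=z\mathcal Df_{n+1}-(z-1)^2f_{n+1}$. Hence

$$
\mathcal Dh-\tilde V_n[h]=zE_{n+1}.\tag{A.2}
$$

We claim that $r_n=0$ implies

$$
i\dot R_n=V_nR_n-R_n\tilde V_n.\tag{A.3}
$$

The coefficients of $z$ in $\rho_nV_nR_n$ and in $\rho_nR_n\tilde V_n$ are equal, and so are the coefficients of $z^{-1}$. They are, respectively,

$$
\frac n2\begin{pmatrix}1&Q_n\\-\bar Q_n&-1-2|Q_n|^2\end{pmatrix},\qquad
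\frac n2\begin{pmatrix}1+2|Q_n|^2&-Q_n\\ \bar Q_n&-1\end{pmatrix}.
$$

Put $\delta=\operatorname{Im}\big(\bar Q_n(u_n+v_n)\big)$. The constant term of $\rho_n(V_nR_n-R_n\tilde V_n)$ has first row

$$
\Big(-i\delta,\ \ u_n+v_n+Q_n\big[S_n-2n+\operatorname{Re}\big(\bar Q_n(u_n+v_n)\big)\big]\Big).
$$

If $r_n=0$, then $\dot\rho_n/\rho_n=\delta$. The first row of $i\rho_n\dot R_n$ is then $(-i\delta,\ i\dot Q_n-i\delta Q_n)$, which equals the row above. The second rows agree as well, because both sides of (A.3), divided by $i$, have the form $\begin{pmatrix}A&B\\-\bar B&\bar A\end{pmatrix}$. This proves the claim.

Let $X=(h,1)^\top$ and $Y=R_nX$, so that $Y_1/Y_2=f_n$. If $r_n=0$, then (A.2) and (A.3) give

$$
Y_2^2E_n=\det(\mathcal DY-V_nY,\ Y)=\det(\mathcal DX-\tilde V_nX,\ X)=zE_{n+1}.\tag{A.4}
$$

Here $Y_2=\rho_n^{-1}(1-\bar Q_nh)$ is an invertible power series.

If $E_0=0$, then (A.1) and (A.4) give $r_n=0$ and $E_{n+1}=0$ for all $n\ge0$, by induction. Conversely, if $r_n=0$ for all $n\ge0$, then (A.4) shows that $E_0$ is divisible by every power of $z$, so $E_0=0$. Thus the equations (1) with $n\ge0$ are equivalent to $\mathcal Df=W[f]$.

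For the other half-line, set

$$
\check Q_n=-\bar Q_{-n},\quad \check S_n=-S_{-n}\quad(n\ge1),\qquad
\check Q_0=0,\quad \check Q_{-1}=\check Q_1,\quad \check S_{-1}=\check S_0=\check S_1 .
$$

These satisfy the second relation in (1) for $n\ge-1$. Their residuals are $\check r_0=0$ and $\check r_n=\bar r_{-n}$ for $n\ge1$. For $n=1$ this uses the fact that $Q_0$ has coefficient zero in $r_{-1}$. Their Schur series is $g$, and $\check W=-\bar W$. By the first part, the equations (1) with $n<0$ are equivalent to $\mathcal Dg=(-\bar W)[g]$. ∎
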